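\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\DC}{\textsc{Defective Coloring}}
\newcommand{\SP}{\textsc{Swap Program}}
\newcommand{\D}{\ensuremath{\Delta^*}}
\newcommand{\C}{\ensuremath{\chi_{\mathrm d}}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\test}{\mathrm{test}}

\title{Defective Coloring on Proper Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\DC\ asks whether the vertices of a graph can be divided into $\C$ classes,
each inducing a graph of maximum degree at most $\D$. Its complexity on proper
(equivalently, unit) interval graphs was left open by Havet, Kang and Sereni,
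and again by Belmonte, Lampis and Mitsou. We prove that it is NP-complete, even
though a simple rule colors these graphs with at most one color more than the
optimum.

We also determine the complexity for every fixed value of either parameter. The
problem is NP-complete on proper interval graphs for every fixed $\C\ge 2$ and
for every fixed $\D\ge 3$, while it is in P for $\D\le 2$. Both reductions rest
on a construction of uniquely colorable proper interval graphs with long,
interleaved monochromatic components. The algorithm rests on a proof that for
$\D\le 2$ at most eight such components ever need to overlap.
\end{abstract}

\noindent\textbf{Keywords:} Defective Coloring, Proper Interval Graphs, Unit
Interval Graphs

\section{Introduction}

The input of \DC, also called \textsc{Improper Coloring}, consists of a graph
and two integers $\C,\D$. The task is to assign one of $\C$ colors to each
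vertex so that no vertex shares its color with more than $\D$ neighbors. The
notion goes back to \cite{AJ85} and \cite{CCW86}, and its large literature is
surveyed by \cite{Wood18}. One of its main motivations is frequency assignment,
where every station can tolerate interference from a limited number of nearby
stations. This application led \cite{HKS09} to study the problem on unit disk
graphs.

Our subject is the simplest version of this setting, in which the stations lie
on a line. The resulting graphs are the unit interval graphs, or equivalently
the proper interval graphs. If such a graph has clique number $\omega$, then
$\lceil\omega/(\D+1)\rceil$ colors are necessary. One more color is always
enough: cut the vertices, from left to right, into blocks of size $\D+1$, and
color the blocks cyclically. \cite{HKS09} asked for the complexity of finding
the exact optimum, and gave a polynomial-time algorithm for interval graphs when
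both $\C$ and $\D$ are fixed. \cite{BLM22} extended this algorithm to chordal
graphs and proved that the problem is NP-hard on split graphs and on cographs.
They singled out interval and proper interval graphs as the unresolved cases.
Later work has dealt with structural parameters such as treewidth
(\cite{BLM20,LV23}).

The earlier result closest to ours is that of \cite{DPR15}. They bound the
\emph{size} of monochromatic components instead of their degree, and show that
on proper interval graphs some optimal coloring then consists of blocks of
consecutive vertices. This gives a linear-time algorithm for every size bound,
and in particular solves \DC\ for $\D=1$. To our knowledge, no other non-trivial
case with an unbounded parameter had been settled for this class.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
\textbf{$\D$ fixed, $\C$ in the input} & \textbf{$\C$ fixed, $\D$ in the input}\\
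\hline
In P if $\D\le 2$ & In P if $\C=1$\\
Theorem \ref{thm:alg} & (trivial)\\
\hline
NP-complete if $\D\ge 3$ & NP-complete if $\C\ge 2$\\
Theorem \ref{thm:deficiency} & Theorem \ref{thm:colors}\\
\hline
\multicolumn{2}{|c|}{In P if both are fixed (\cite{HKS09})}\\
\hline
\end{tabular}
\caption{The complexity of \DC\ on proper interval graphs}\label{tab:results}
\end{table}

We answer the question of Havet, Kang and Sereni by giving the complete
classification shown in Table \ref{tab:results}. In contrast with the bounded
size version, \DC\ is NP-complete on proper interval graphs, already for two
colors. Thus the additive error of one in the cyclic coloring cannot be avoided
in polynomial time unless P\,=\,NP. For fixed $\D$ the problem becomes hard
exactly at $\D=3$, whereas on split graphs it is hard from $\D=1$. Our hardness
results also apply, of course, to interval graphs.

The main obstacle to a reduction is that proper interval graphs leave no obvious
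place to attach a gadget, and that colorings by blocks carry almost no
information from one end of the graph to the other. In Section \ref{sec:locked}
we show how to force the colors, one at a time, to give up blocks and form long
components in which the degree bound is attained. Such components can then be
made to pass through each other. With many colors, their relative order stores a
permutation, which we manipulate in Section \ref{sec:deficiency}. With two
colors, they impose counting constraints on a small set of additional vertices,
which we use in Section \ref{sec:colors}. Finally, in Section \ref{sec:alg} we
prove that for $\D\le 2$ no graph can force more than eight long components to
overlap, and we derive the algorithm from this.

\section{Preliminaries and Definitions}

Graphs are finite and simple, and $N[v]$ is the closed neighborhood of $v$. Two
disjoint sets are \emph{complete} to each other if all edges between them are
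present. Throughout the paper we write
\[
q=\C \qquad\text{and}\qquad k=\D+1 .
\]

\begin{definition}
Given a coloring of a graph with colors $1,\ldots,q$, the \emph{load} of a
vertex $v$ is the number of vertices of $N[v]$ that have the color of $v$. The
coloring is \emph{valid}, or a \emph{$(\C,\D)$-coloring}, if all loads are at
most $k$.
\end{definition}

\DC\ is the problem of deciding whether a valid coloring exists, and it clearly
belongs to NP. We refer to $\D$ as the \emph{deficiency}.

A \emph{proper interval graph} is the intersection graph of a family of real
intervals none of which contains another. These are exactly the intersection
graphs of unit intervals (\cite{Rob69}). They have no induced $K_{1,3}$, and an
interval representation can be computed in polynomial time. We use the following
characterization.

\begin{theorem}\label{thm:umbrella}
(\cite{LO93}) A graph is a proper interval graph if and only if its vertices can
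be ordered so that, whenever $u<v<w$ and $uw$ is an edge, $uv$ and $vw$ are
edges.
\end{theorem}

We will often follow a coloring from left to right along such an order. A vertex
$u<v$ is \emph{saturated before $v$} if $N[u]$ contains $k$ vertices that
precede $v$ and have the color of $u$. A color is \emph{blocked at $v$} if some
earlier neighbor of $v$ has this color and is saturated before $v$. In a valid
coloring no vertex receives a color that is blocked at it.

We also use the standard fact that a family of intervals covering each point at
most $r$ times can be divided into $r$ families of pairwise disjoint intervals.

\section{Uniquely Colorable Proper Interval Graphs}\label{sec:locked}

In this section we build the graphs from which both reductions start. We assume
that $q\ge 2$.

An \emph{array} is a graph whose vertices are divided into a sequence of
linearly ordered cliques, called \emph{rows}, with the following properties.
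Edges between different rows join only consecutive rows. The neighbors of a
vertex in the next row form a prefix of that row, and this prefix does not
shrink as the vertex moves along its own row. We order the vertices row by row.
By Theorem \ref{thm:umbrella}, every array is a proper interval graph.

We describe the edges between two consecutive rows by placing their vertices in
numbered \emph{columns}, each row being ordered by column, and applying the
following rule:
\begin{equation}\label{eq:rule}
\text{column $x$ of row $t$ is adjacent to column $x'$ of row $t+1$ if and only
if $x'\le x-1$.}
\end{equation}
Column numbers are integers until Section \ref{sec:colors}, so for now only
their order matters. The set of vertices in row $t$ and column $j$ is the
\emph{cell} $(t,j)$. We allow one exception to \eqref{eq:rule}: a \emph{switch}
at $(t,p)$ deletes the edges between $(t-1,p+1)$ and $(t,p)$. The cells
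$(t-1,p)$ and $(t-1,p+1)$ then have the same neighbors in row $t$, so the graph
is still an array. A row will contain at most one switch.

A \emph{pattern of order $m$} is a sequence $a_1,a_2,\ldots$ of positive
integers in which any $2m-1$ consecutive terms have sum $k$. In particular it
has period $2m-1$. The reason for this definition is the following. Suppose that
a color occupies the same $m$ columns in every row. Two of its cells are then
adjacent exactly when they are fewer than $m$ places apart in the sequence of
its cells. So if the sizes of these cells follow a pattern of order $m$, all
loads away from the two ends equal $k$.

Fix a pattern of order $m_c$ for each color $c$, and let $M=m_1+\cdots+m_q$. A
\emph{word} is a sequence $w$ of $M$ colors in which each color $c$ occurs $m_c$
times.

\begin{definition}
An array is \emph{locked} with word $w$ if it has exactly one valid coloring up
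to renaming the colors, and the colors can be named so that:
\begin{enumerate}[(i)]
\item each of the last two rows consists of $M$ cells, in columns $1,\ldots,M$,
the last row has no switch, and all vertices of these rows in column $j$ have
color $w(j)$;
\item for each $c$, the sizes of the $2m_c$ cells of color $c$ in these rows are,
in order, consecutive terms of the pattern of $c$.
\end{enumerate}
\end{definition}

\subsection{Creating Long Components}

Initially every color forms cliques of size $k$. To make a color leave this
state we give it one clique of size $k-1$. The point of the next proof is that
the spare unit of capacity cannot be used anywhere except where we want it.

\begin{lemma}\label{lem:start}
Suppose that the pattern of each color $c$ satisfies $a_{3rm_c+1}\ge 2$ for all
$r\ge 0$. Then we can construct a locked array with $3q+3$ rows and word
$1^{m_1}2^{m_2}\cdots q^{m_q}$. From row $3c+2$ on, the cells of color $c$ have
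sizes $a_{m_c+1},a_{m_c+2},\ldots$
\end{lemma}

\begin{proof}
Divide the columns into $q$ consecutive bands, where band $c$ has $m_c+1$
columns, labeled $0,\ldots,m_c$ inside the band. The intersection of a row and a
band is a \emph{segment}. Let $a_1,a_2,\ldots$ be the pattern of $c$, and put
$m=m_c$ and $W=a_1+\cdots+a_m$, so that $2\le W\le k$. We fill band $c$ as
follows.
\begin{itemize}
\item Each row $t<3c$ has $k$ vertices in column $0$.
\item Row $3c$ has $W-1$ vertices in column $0$ and $k-W$ vertices in column
$1$. We call this segment, which has $k-1$ vertices, \emph{short}.
\item Row $3c+1$ has one vertex in column $0$, and $a_1-1,a_2,\ldots,a_m$
vertices in columns $1,\ldots,m$.
\item In each later row, the sizes of columns $1,\ldots,m$ are the next $m$
terms of the pattern.
\end{itemize}
The columns labeled $0$ are empty in the last two rows. We omit them when
numbering the columns of these rows, and of any rows added later.

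The intended coloring gives color $c$ to band $c$. Vertices of the band have
load $k$ in rows $t<3c$, and load $k-1$ or $k$ in row $3c$. The first vertex of
the band in row $3c+1$ has load $(k-W)+W=k$. Every other load is a sum of at
most $2m-1$ consecutive terms of the pattern. So this coloring is valid, and it
satisfies (i) and (ii). Moreover, in every segment that is not short, the first
vertex already receives load $k$ from its own segment and the previous segment
of its band. A segment is complete to the $q-1$ segments that follow it. Hence,
once the coloring is known to be as intended up to and including a segment that
is not short, the color of that segment is blocked on the next $q-1$ segments.

Now consider any valid coloring. Let $A_1,\ldots,A_q$ and $B_1,\ldots,B_q$ be
the segments of the first two rows. For each $j$, the set
$A_{j+1}\cup\cdots\cup A_q\cup B_1\cup\cdots\cup B_j$ is a clique of size $qk$,
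so it contains every color exactly $k$ times. Therefore $A_j$ shares no color
with $A_{j+1},\ldots,A_q$. It follows that $A_1,\ldots,A_q$ are monochromatic
with distinct colors, and we name the colors so that $A_c$ has color $c$.

We go through the remaining segments in order. If none of the $q-1$ segments
before the current one is short, then all colors but the intended one are
blocked on it. This covers in particular the short segments themselves. It
remains to deal with the segments that follow a short segment $S_0$, assuming
that everything up to and including $S_0$ is colored as intended.

Write $S_i$ for the segment $i$ places after $S_0$, allowing negative $i$. Let
$\alpha$ be the band of $S_0$ and $S_q$, and let $c_i$ be the band of $S_i$ for
$1\le i<q$. For these $i$, neither $S_i$ nor $S_{i-q}$ is short. The first
nonempty cell $F_i$ of $S_i$ has at least two vertices. Indeed, if $c_i>\alpha$
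it has $k$ vertices. If $c_i<\alpha$ it lies in row $3\alpha+1$, and its size is
the term with index $3(\alpha-c_i)m_{c_i}+1$ of the pattern of $c_i$. Note also
that $S=S_1\cup\cdots\cup S_q$ is a clique, and that $\alpha$ occurs at most
once in $S\setminus S_q$, as this set is complete to $S_0$.

\begin{claim}
For $1\le i<q$, color $c_i$ occurs in $F_i$, and it occurs at most $|S_i|$ times
in $S$.
\end{claim}

\begin{proof}
A vertex of $F_i$ has $k-|S_i|$ neighbors in $S_{i-q}$, all of color $c_i$, so
the first statement implies the second. We prove the first by induction on $i$.
Let $T=S_1\cup\cdots\cup S_{i-1}\cup F_i$. For $h>i$, color $c_h$ is blocked on
$T$ by $S_{h-q}$. For $h<i$, color $c_h$ occurs at most $|S_h|$ times in $T$.
Color $\alpha$ occurs at most once. Since $|F_i|\ge 2$, some vertex of $T$ has
color $c_i$. It lies in $F_i$, because $S_{i-q}$ blocks $c_i$ on
$S_1,\ldots,S_{i-1}$.
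\end{proof}

By the claim, $\alpha$ occurs at least $|S_q|\ge 2$ times in $S$. A vertex of
color $\alpha$ in $S\setminus S_q$ would thus have load at least $(k-1)+2$, so
there is no such vertex. Now $S_1,\ldots,S_{q-1}$ receive their intended colors
one after the other, since every remaining alternative is blocked.
\end{proof}

\subsection{Interleaving the Components}

Next we show that a locked array can be prolonged, and that a small cell can be
forced to overtake a larger one.

\begin{lemma}\label{lem:extend}
Consider a locked array with word $w$ and last row $t$.
\begin{enumerate}[(a)]
\item Add a row in which, for each $c$, the sizes of the columns of color $c$
are the next $m_c$ terms of its pattern. The result is locked with word $w$.
\item Suppose that the colors $\alpha=w(p)$ and $\beta=w(p+1)$ are distinct,
that $m_\alpha,m_\beta\ge 2$, and that (a) would give sizes $x>y$ to the cells
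$(t+1,p)$ and $(t+1,p+1)$ respectively. Let $w'$ be $w$ with these two entries
exchanged. Add two rows as in (a), but using $w'$, and put a switch at
$(t+1,p)$. The result is locked with word $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intended coloring extends the old one according to $w$ or $w'$. In both
cases, from row $t-1$ on, two cells of color $c$ are adjacent exactly when they
are fewer than $m_c$ places apart among the cells of color $c$. Hence the
intended coloring is valid. We must show that it is the only valid extension.

Let $v$ lie in a new cell, and suppose that all earlier cells are colored as
intended. In case (b) suppose also that $v$ is not in $U=(t+1,p)\cup(t+1,p+1)$.
Then $v$ is adjacent to the $M-1$ preceding cells. If $c$ is not the intended
color of $v$, these include $m_c$ cells of color $c$. The vertices in the first
of them are saturated before $v$, so $c$ is blocked at $v$. This proves (a).

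In case (b) the same argument takes us as far as $U$. The $M-2$ cells before $U$
are complete to $U$, and they block all colors other than $\alpha$ and $\beta$.
They include $m_\alpha-1\ge 1$ cells of color $\alpha$, and the first of these
receives load $k-x$ from the vertices before $U$. So $\alpha$ occurs at most $x$
times in $U$. Similarly $\beta$ occurs at most $y$ times. As $|U|=x+y$, both
bounds are attained.

In the graph induced by the vertices before cell $(t+2,p)$, all vertices of $U$
have the same closed neighborhood. The blocking argument therefore shows that
this graph is colored as intended, up to a permutation of $U$. In particular,
all colors other than $\alpha$ and $\beta$ are blocked on $(t+2,p)$, and all
vertices of $U$ are saturated before $(t+2,p)$. The cell $(t+1,p+1)$ is complete
to $(t+2,p)$, so it cannot contain both $\alpha$ and $\beta$: otherwise every
color would be blocked. Its size is $x>y$, so its color is $\alpha$. Thus $U$ is
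colored as intended, and the blocking argument handles the remaining cells.
\end{proof}

\section{Hardness for Bounded Deficiency}\label{sec:deficiency}

In this section we fix $\D\ge 3$ and set $b=k-2\ge 2$. Each color will occupy
one cell in the left half of every row and one cell in the right half. The order
of the colors in the left half will be known in advance. Their order in the
right half will be subject to choices, and we will check these choices by
comparing a position on the right with a position on the left.

\subsection{A Problem on Permutations}

\begin{definition}
An instance of \SP\ consists of an integer $q$, in unary, and a sequence of
instructions of the forms $\swap(p)$ and $\test(p,c)$. A \emph{run} starts with
the list $(1,\ldots,q)$ and reads the instructions in order. At $\swap(p)$ it
either exchanges entries $p$ and $p+1$ or does nothing. The run is
\emph{successful} if at every $\test(p,c)$ entry $p$ equals $c$. The question is
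whether a successful run exists.
\end{definition}

The use of permutations of this kind in coloring reductions goes back to
\cite{GJMP80}. We derive the hardness of \SP\ from the following theorem, which
\cite{Marx06} used in a similar way for precoloring extension on unit interval
graphs.

\begin{theorem}\label{thm:marx}
(\cite{Marx04}) Let $D$ be a rectangular grid with horizontal arcs directed to
the right and vertical arcs directed downwards, and let
$(s_1,t_1),\ldots,(s_q,t_q)$ be pairs of vertices of $D$. It is NP-complete to
decide whether there are pairwise arc-disjoint directed paths from $s_c$ to
$t_c$, for $c=1,\ldots,q$. This holds even if adding the arcs $t_cs_c$ makes the
in-degree of every vertex equal to its out-degree.
\end{theorem}

\begin{lemma}\label{lem:sp}
\SP\ is NP-hard.
\end{lemma}

\begin{proof}
We use two subroutines. To \emph{carry} $c$ from position $p$ to position $p'$,
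write $\test(p,c)$, then the $|p-p'|$ swaps leading from $p$ to $p'$, and then
$\test(p',c)$. A successful run has to perform all these exchanges. To
\emph{mix} a block of $r$ consecutive positions, write $r$ times the sequence of
all swaps inside the block. As in bubble sort, this allows any permutation of
the block.

Take an instance as in Theorem \ref{thm:marx}, and process the vertices row by
row, from left to right. We may assume that each $s_c$ is processed strictly
before $t_c$. The \emph{front} is the list of arcs from processed to unprocessed
vertices. Just before the vertex $v$ in row $i$ and column $j$ is processed, we
order the front as follows: the vertical arcs leaving row $i$, from left to
right; the horizontal arc entering $v$, if any; and the vertical arcs entering
row $i$ in columns $j,j+1,\ldots$ The arcs entering $v$ are consecutive in this
list, and processing $v$ replaces them by the arcs leaving $v$.

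Call $c$ \emph{active} if $s_c$ has been processed and $t_c$ has not. We
maintain the following invariant for runs that have passed all tests so far. If
the front has $f$ arcs, then the first $f$ entries of the list are the active
ones, and the other entries appear in an order that does not depend on the run.
We regard the $r$-th entry as traveling on the $r$-th arc of the front.

To process $v$, start with the block of entries on the arcs entering $v$. Carry
each $c$ with $s_c=v$ to the end of this block, enlarging it, and mix the block.
Then, for each $c$ with $t_c=v$ in turn, carry $c$ from the last position of the
block to position $q$, shrinking the block. By the degree condition, the block
now has one entry for each arc leaving $v$, so the invariant is preserved.

In a successful run each entry $c$ travels along a directed path from $s_c$ to
$t_c$, and these paths are arc-disjoint. Conversely, suppose that the required
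paths exist. By the degree condition, the unused arcs form a digraph in which
all in-degrees equal the out-degrees. This digraph is acyclic, so it has no
arcs. Every arc thus belongs to exactly one path, and we obtain a successful run
by mixing each block as the paths prescribe.
\end{proof}

\subsection{The Reduction}

Take an instance of \SP. We may assume that $q\ge 2$ and that the first
instruction is $\test(1,1)$.

Give every color the pattern $b,1,1,b,1,1,\ldots$ of order two. Lemma
\ref{lem:start} applies because $b\ge 2$, and yields a locked array with word
$(1,1,2,2,\ldots,q,q)$. When we extend it, the two cells of each color in row
$t$ have sizes $(b,1)$, $(1,b)$ or $(1,1)$ according as $t\equiv 1$, $2$ or
$0\pmod 3$. So in a row $t\equiv 2$, Lemma \ref{lem:extend}(b) lets the first
occurrence of a color in the word overtake the second occurrence of another.
After $O(q^2)$ such steps the word is $(1,\ldots,q,1,\ldots,q)$. We then apply
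Lemma \ref{lem:extend}(a) at least three times, stopping at a row whose index is
divisible by three.

From here on we cut each row into two \emph{layers} of $q$ cells, and number the
\emph{positions} in a layer from $1$ to $q$. Let $L_0,\ldots,L_5$ be the layers
of the last three rows. We will append layers $L_6,L_7,\ldots$ By
\eqref{eq:rule}, consecutive layers are complete to each other, and layers at
distance three or more are not adjacent. Position $p$ of $L_i$ is adjacent to
position $p'$ of $L_{i+2}$ exactly when $p'<p$, unless $p=p'+1$ and there is a
switch at position $p'$ of $L_{i+2}$.

During the construction we maintain a \emph{type}, initially $0$, and two
\emph{marked positions}, one for the even and one for the odd layers. The size
of the marked cell of $L_i$ is given by the following table. All other cells
have the size listed for type $0$, so in type $0$ the marks play no role.
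\[
\begin{array}{c|ccc}
 i \bmod 3 & 0 & 1 & 2\\ \hline
\text{type }0 & b & 1 & 1\\
\text{type }1 & b-1 & 2 & 1\\
\text{type }2 & b-1 & 1 & 2
\end{array}
\]
A layer $L_i$ may carry one of five \emph{operations}. Changes of the type and
of the marks apply to $L_i$ and to the layers after it.
\begin{itemize}
\item \textsc{Swap}$(p)$, used in type $0$ with $i\equiv 1\pmod 6$, puts a
switch at position $p$ of $L_i$.
\item \textsc{Mark}$(j,p)$, used in type $0$ with $i\equiv 0\pmod 6$, changes
the type to $1$. It marks position $j$ in the even layers and position $p$ in
the odd layers.
\item \textsc{Push}, used in type $1$ with $i\equiv 2\pmod 6$ and the even mark
at $j<q$, puts a switch at position $j$ of $L_i$ and moves the even mark to
$j+1$.
\item \textsc{Convert}, used in type $1$ with $i\equiv 4\pmod 6$ and the even
mark at $q$, changes the type to $2$.
\item \textsc{Unmark}, used in type $2$ with $i\equiv 2\pmod 6$ and the even
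mark at $q$, changes the type to $0$.
\end{itemize}

To translate the program we keep a list $\sigma$, initially $(1,\ldots,q)$. The
instruction $\swap(p)$ becomes \textsc{Swap}$(p)$. For $\test(p,c)$, let $j$ be
the position of $c$ in $\sigma$. We use \textsc{Mark}$(j,p)$, then $q-j$ times
\textsc{Push}, then \textsc{Convert}, and then \textsc{Unmark}. At each
\textsc{Push} we exchange $c$ with its successor in $\sigma$. Informally,
\textsc{Mark} performs the test, and the other operations restore the original
sizes.

The first operation, which is a \textsc{Mark}, is placed at $L_6$. Each later
one is placed at the first layer of the right residue that comes at least $12$
layers after the previous operation. After the last operation we add $11$ or
$12$ more layers, so as to complete a row. The resulting array $G$ is a proper
interval graph and can be built in polynomial time.

Call a layer \emph{rainbow} under a coloring if its cells are monochromatic and
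have distinct colors. The list of these colors is its \emph{arrangement}.

\begin{lemma}\label{lem:def-forward}
If the program has a successful run, then $G$ has a valid coloring.
\end{lemma}

\begin{proof}
Extend the coloring of the locked array by making every new layer rainbow. Even
layers are arranged according to the current $\sigma$, and odd layers according
to the current list of the run. A color moves to a smaller position only across
a switch, so there is no monochromatic edge between $L_i$ and $L_{i+2}$.

The run passes all tests, so from a \textsc{Mark} until the next
\textsc{Unmark} the marked cells all have the same color. By the table, the
cells of any color in $L_{i-1},L_i,L_{i+1}$ then have total size $k$, except
that the total for the marked color is $k-1$ when the type changes at
$L_{i+1}$. Hence all loads are at most $k$.
\end{proof}

\begin{lemma}\label{lem:def-backward}
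If $G$ has a valid coloring, then the program has a successful run.
\end{lemma}

\begin{proof}
Fix a valid coloring, with colors named so that $L_0,\ldots,L_5$ have
arrangement $(1,\ldots,q)$. Let $n_h(c)$ be the number of vertices of color $c$
in $L_h$. Call $L_h$ \emph{full} if it contains every color, and \emph{tight} if
$|L_{h-1}|+|L_h|+|L_{h+1}|=qk$. Apart from $L_0$ and the last layer, the only
layers that are not tight are those immediately before a change of type.

If $L_h$ is full, the loads of its vertices give
\begin{equation}\label{eq:three}
n_{h-1}(c)+n_h(c)+n_{h+1}(c)\le k\qquad\text{for every color }c.
\end{equation}
If $L_h$ is also tight, then equality holds for every $c$, and so no vertex of
$L_h$ has a neighbor of its own color in $L_{h-2}$ or $L_{h+2}$. We record two
consequences.
\begin{enumerate}[(A)]
\item Suppose that $L_{h-2}$ and $L_{h-1}$ are full. If $L_{h-1}$ is tight, then
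$n_h(c)\ge n_{h-3}(c)$ for all $c$. If $L_{h-2}$ is tight, then
$n_h(c)\le n_{h-3}(c)$ for all $c$.
\item Suppose that one of $L_{h-2},L_h$ is full and tight. If a color occurs at
position $p$ of $L_{h-2}$ and at position $p'$ of $L_h$, then $p'\ge p$, unless
$p'=p-1$ and $L_h$ has a switch at $p'$.
\end{enumerate}

\begin{claim}
All layers are rainbow. The arrangement of $L_h$ equals that of $L_{h-2}$,
except that a \textsc{Swap}$(p)$ at $L_h$ may exchange entries $p,p+1$, and a
\textsc{Push} at $L_h$ from $j$ to $j+1$ does exchange entries $j,j+1$. From a
\textsc{Mark} until the next \textsc{Unmark}, all marked cells have the same
color.
\end{claim}

\begin{proof}
Let $L_i$ carry an operation, and suppose that the claim holds for the layers
before $L_i$. Let $L_z$ be the last layer before the next operation, or the last
layer of $G$ if there is none. Then $z\ge i+11$, and the layers $L_{i-2}$ and
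$L_i,\ldots,L_{z-1}$ are tight. We prove the claim up to $L_z$.

We first show that $L_i$ is full. For \textsc{Swap} and \textsc{Push}, the layer
$L_{i-1}$ is tight, and this follows from (A). For the other operations, (A)
gives $n_i(c)\le n_{i-3}(c)$ for all $c$. In the case of \textsc{Mark} this says
that $n_i(c)\le b$, while $|L_i|=qb-1$. So every color occurs at least
$b-1\ge 1$ times. In the cases of \textsc{Convert} and \textsc{Unmark}, all
cells of $L_i$ are singletons. Let $(c_1,\ldots,c_q)$ be the arrangement of
$L_{i-2}$. The marked color is $c_q$, so each of $c_1,\ldots,c_{q-1}$ occurs
once in $L_{i-3}$, and hence at most once in $L_i$. By (B), position $j$ of
$L_i$ has one of the colors $c_1,\ldots,c_j$. By induction on $j$ it has color
$c_j$. Thus $L_i$ is full in all cases.

Repeated use of (A) now shows that all layers up to $L_z$ are full, and that
\begin{equation}\label{eq:periodic}
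n_h(c)=n_{h-3}(c)\qquad\text{for all $c$ and }i+2\le h\le z.
\end{equation}
Also, (B) applies whenever $i\le h\le z$. If $L_i$ has a switch at $p$, then its
cells are singletons, so it is rainbow. By (B), only the color in position $p+1$
of $L_{i-2}$ can move to a smaller position, and only to $p$. Hence the
arrangement of $L_i$ is that of $L_{i-2}$, possibly with entries $p,p+1$
exchanged.

Let $g$ be $i-1$ for one parity. For the other parity let $g$ be $i$ if $L_i$
has a switch, and $i-2$ otherwise. In either case $L_g$ is rainbow. By the
table, some layer $L_{g'}$ with $i+6\le g'\le i+11$ and $g'\equiv g\pmod 2$
consists of singletons. It is full, and so rainbow. By (B), the positions of a
color never decrease along the full layers $L_g,L_{g+2},\ldots,L_{g'}$. The sum
of the positions of all colors is the same in $L_g$ and in $L_{g'}$, so every
color stays in a single position throughout. In particular,
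$L_i,\ldots,L_{i+5}$ are rainbow, and the arrangements can change only at a
switch.

Now let $i+6\le h\le z$. By induction on $h$, the layer $L_{h-2}$ is rainbow
with the arrangement $(c_1,\ldots,c_q)$ of $L_{h-6}$. The layers $L_h$ and
$L_{h-6}$ have the same cell sizes, so by \eqref{eq:periodic} the size of cell
$j$ of $L_h$ is $n_h(c_j)$. By (B), color $c_q$ can only occur in cell $q$,
which it therefore fills. Then $c_{q-1}$ fills cell $q-1$, and so on. So $L_h$
is rainbow with the same arrangement.

Finally, suppose that the current type is $1$ or $2$. Two of the layers
$L_i,\ldots,L_{i+5}$ have index divisible by three, and they have opposite
parities. In each of them, the color of the marked cell is the only one that
occurs $b-1$ times. By \eqref{eq:periodic} this is the same color in both. So
all marked cells in $L_i,\ldots,L_z$ have the same color. If the operation is
\textsc{Push} or \textsc{Convert}, this is the color that was marked before,
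since neither the odd mark nor the odd arrangement has changed. In particular, a
\textsc{Push} does move the marked color from position $j$ to position $j+1$.
\end{proof}

By the claim, the even layers are arranged according to the current $\sigma$,
and the arrangements of the odd layers describe a run of the program. At the
\textsc{Mark}$(j,p)$ belonging to $\test(p,c)$, position $j$ of the even layers
has color $c$. Hence so does position $p$ of the odd layers, and the run passes
this test.
\end{proof}

Lemmas \ref{lem:sp}, \ref{lem:def-forward} and \ref{lem:def-backward} together
give our first hardness result.

\begin{theorem}\label{thm:deficiency}
For every fixed $\D\ge 3$, \DC\ is NP-complete on proper interval graphs.
\end{theorem}

\section{Hardness for Bounded Number of Colors}\label{sec:colors}

In this section we fix $q\ge 2$ and call colors $1$ and $2$ red and blue. We
will make these two colors alternate many times in each row, in cells so large
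that the coloring remains forced when they are given a little spare capacity. A
few further vertices, placed between the cells, then compete for this capacity.
The cells prescribe how many of these vertices are red in certain intervals.
With two colors, constraints of this kind alone can be solved in polynomial time
(see \cite{BKS10}). The hardness comes from combining them with the loads of the
additional vertices themselves.

We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete
(\cite{GJ79}). The input consists of three-element subsets $C_1,\ldots,C_n$ of
$\{1,\ldots,u\}$, where $u=3d$. The question is whether some of these sets,
necessarily $d$ of them, cover every element exactly once. We may assume that
every element belongs to some set, so that $n\ge d$. Put
\[
m=u+n+1,\qquad s=3n,\qquad \lambda=(2u+q+4)s,\qquad k=\lambda(2m-1)(2m+1).
\]

Red gets the constant pattern of order $m$, whose terms equal $\lambda(2m+1)$.
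Blue gets the constant pattern of order $m+1$, whose terms equal
$\lambda(2m-1)$. Every other color gets the pattern $k,k,\ldots$ of order one.
We apply Lemma \ref{lem:start}. Blue cells are smaller than red cells, so after
$O(m^2)$ applications of Lemma \ref{lem:extend}(b) we have a locked array whose
word begins with $2m+1$ entries that are alternately blue and red. Renumber its
rows so that the last one is row $-2$.

We append rows $-1,0,\ldots,2u+1$, without switches. Each has $M$ cells, whose
intended colors are given by the same word. A cell of intended color $c$ is a
\emph{$c$-cell}. The new rows are filled as follows.

\begin{itemize}
\item Row $t$ contains a set $P_t$ of \emph{free vertices}, which belong to no
cell. For $t\in\{0,2,\ldots,2u\}$ we let $P_t=\{v_{t,1},\ldots,v_{t,n}\}$. For
an element $e$ and $t=2e-1$ we let $P_t=\{v_{t,i}: e\in C_i\}$. All other $P_t$
are empty. The vertex $v_{t,i}$ is placed in column $2u-t+2i+\frac12$, and its
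edges are given by \eqref{eq:rule}.

\item For odd $t$ with $1\le t<2u$ and $0\le i\le n$, and also for
$(t,i)=(-1,n)$, the \emph{guards of $(t,i)$} are the cells of row $t$ in columns
$2u-t+2i+1$ and $2u-t+2i+2$. These columns lie between $1$ and $2m+1$, so one
guard is a red cell and the other is a blue cell.

\item Every cell $Z$ from row $-2$ on has a \emph{budget} $B(Z)$ between $0$ and
$s$. The red and blue guards of $(-1,n)$ have budgets $d$ and $n-d$. For
$t\ge 1$, the red and blue guards of $(t,i)$ have budgets $d+|P_t|-1$ and
$n-d+1$. All other new red or blue cells have budget $s$. The remaining cells
have budget $0$.

\item We choose the sizes of the new cells from left to right, so that
\begin{equation}\label{eq:budget}
\text{any $2m_c-1$ consecutive $c$-cells with middle cell $Z$ have total size
$k-B(Z)$,}
\end{equation}
whenever $Z$ lies in row $-2$ or later. Each new cell is the last cell of
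exactly one such sequence, so this determines its size.
\end{itemize}

By \eqref{eq:budget}, the size of a new $c$-cell differs by at most $s$ from
that of the $c$-cell $2m_c-1$ places before it, which lies in an earlier row.
There are $2u+3$ new rows, so all cells from row $-3$ on have size at least
$\lambda-(2u+3)s>qs$. We obtain an array $G$, and thus a proper interval graph,
in polynomial time.

Let us describe the neighborhoods that matter. By \eqref{eq:rule}, the free
vertices adjacent to either guard of $(t,i)$ are those of
\[
W_{t,i}=\{v_{t-1,i'}\in P_{t-1}: i'>i\}\ \cup\ P_t\ \cup\
\{v_{t+1,i'}\in P_{t+1}: i'\le i\}.
\]
Every free vertex $v$ lies between a red and a blue cell in consecutive columns
of its row, which we call its \emph{companions}. The companion in column $j$ on
the left of $v$ has just one cell in its closed neighborhood that is not
adjacent to $v$, namely column $j+1$ of the previous row. For the companion on
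the right, that cell is column $j$ of the next row. All cells adjacent to $v$
lie in the closed neighborhoods of both companions. Therefore, if a companion of
$v$ is a $c$-cell, then it has the same $c$-cells in its closed neighborhood as
$v$.

For odd $t$, the companions of $v_{t,i}$ are a guard of $(t,i-1)$ and a guard of
$(t,i)$, and the free vertices in $N[v_{t,i}]$ form the set
\begin{equation}\label{eq:free}
W_{t,i-1}\cup\{v_{t+1,i}\}\ =\ W_{t,i}\cup\{v_{t-1,i}\},
\end{equation}
where both unions are disjoint.

\begin{lemma}\label{lem:col-forward}
If there is an exact cover, then $G$ has a valid coloring.
\end{lemma}

\begin{proof}
Give all cells their intended colors. For even $t$, color $v_{t,i}$ red if $C_i$
is in the cover and blue otherwise. For odd $t$, use the opposite rule. Then
each nonempty $P_t$ has exactly $d$ red vertices if $t$ is even, and exactly one
blue vertex if $t$ is odd.

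The number of free neighbors of a guard that share its color is therefore equal
to its budget, and by \eqref{eq:budget} its vertices have load $k$. No closed
neighborhood contains more than $s$ free vertices, so the other cells up to row
$2u$ have load at most $k$. The same holds for the first cell of each color in
the last row, and hence for the later cells of that row, whose closed
neighborhoods are smaller.

A free vertex in an even row has companions of budget $s$, so its load is at
most $(k-s)+s$. A free vertex $v_{t,i}$ in an odd row differs in color from both
$v_{t-1,i}$ and $v_{t+1,i}$. By \eqref{eq:free}, it has the same load as the
companion of its own color.
\end{proof}

\begin{lemma}\label{lem:col-backward}
If $G$ has a valid coloring, then there is an exact cover.
\end{lemma}

\begin{proof}
Fix a valid coloring, with colors named so that the locked array is colored as
intended. We first show that the budgets are too small to disturb the cells.

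\begin{claim}
Every vertex in a cell of rows $-1,\ldots,2u$ has its intended color.
\end{claim}

\begin{proof}
We ignore the free vertices, as this can only decrease loads. Number the cells
from row $-3$ on as $Z_1,Z_2,\ldots$ Distinct cells $Z_h,Z_{h'}$ are adjacent
exactly when $|h-h'|<M$, and the intended colors have period $M$. Let $e_c(i)$
be the number of vertices of color $c$ in $Z_1\cup\cdots\cup Z_i$, minus the
number of vertices of intended color $c$ there. Note that $\sum_c e_c(i)=0$.

Suppose that the claim fails, and let $Z_j$ be the first cell with a wrongly
colored vertex. Then $Z_{j+M-1}$ exists, and $e_c(i)=0$ for $i<j$. We show by
induction on $i$ that
\begin{equation}\label{eq:error}
-(q-1)s\le e_c(i)\le s\qquad\text{for all $c$ and all }i\le j+M-1 .
\end{equation}
It suffices to prove the upper bound, for $i\ge j$. If $Z_i$ is a $c$-cell, then
$e_c(i)\le e_c(i-1)\le s$. Otherwise let $Z_h$ be the first $c$-cell among
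$Z_{i-M+1},\ldots,Z_{i-1}$. The number of wrongly colored vertices in $Z_h$ is
$e_c(h-1)-e_c(h)\le qs<|Z_h|$, so some vertex of $Z_h$ has color $c$. Its closed
neighborhood contains $Z_{h-M+1},\ldots,Z_i$. These cells include $2m_c-1$
consecutive $c$-cells with middle cell $Z_h$, of total size at least $k-s$ by
\eqref{eq:budget}. They contain at most $k$ vertices of color $c$, so
$e_c(i)-e_c(h-M)\le s$. Since $h-M<j$, this proves \eqref{eq:error}.

Now take a wrongly colored vertex $v\in Z_j$, and let $c$ be its color. The
cells in $N[v]$ are $Z_{j-M+1},\ldots,Z_{j+M-1}$. As $Z_j$ is not a $c$-cell,
they include $2m_c$ consecutive $c$-cells, whose total size exceeds $(k-s)+qs$.
We have $e_c(j-M)=0$ and $e_c(j+M-1)\ge-(q-1)s$. So the load of $v$ exceeds $k$,
a contradiction.
\end{proof}

Each of the rows $0,\ldots,2u$ contains a cell with $k$ vertices of each color
other than red and blue. Hence all free vertices are red or blue. The budgets of
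the two guards of $(t,i)$ add up to $|W_{t,i}|$. By the claim and
\eqref{eq:budget}, the numbers of red and of blue vertices in $W_{t,i}$ are
therefore equal to these budgets, and all guards have load exactly $k$.

Let $t$ be odd with $1\le t<2u$. The sets $W_{t,i-1}$ and $W_{t,i}$ have equally
many red vertices, so $v_{t-1,i}$ and $v_{t+1,i}$ have the same color. Thus
$P_0,P_2,\ldots,P_{2u}$ are all colored alike. Let $I$ be the set of indices $i$
for which $v_{0,i}$ is red. Since $W_{-1,n}=P_0$, we have $|I|=d$. Since
$W_{t,0}=P_{t-1}\cup P_t$ has $n-d+1$ blue vertices, $P_t$ has exactly one.

Finally, consider $v_{t,i}\in P_t$. Its companion of the same color is a guard
and has load $k$. By \eqref{eq:free}, $N[v_{t,i}]$ contains all vertices that
contribute to this load, and in addition one of $v_{t-1,i},v_{t+1,i}$. That
vertex must have the other color. So $v_{t,i}$ is blue if and only if $i\in I$.
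For $t=2e-1$, this means that exactly one set $C_i$ with $i\in I$ contains $e$.
\end{proof}

Lemmas \ref{lem:col-forward} and \ref{lem:col-backward} give our second hardness
result.

\begin{theorem}\label{thm:colors}
For every fixed $\C\ge 2$, \DC\ is NP-complete on proper interval graphs.
\end{theorem}

\section{Polynomial Time Algorithm for Small Deficiency}\label{sec:alg}

In this section we show that the bound $\D\ge 3$ in Theorem \ref{thm:deficiency}
is best possible unless P\,=\,NP. The case $\D=0$ is ordinary coloring, so we
assume that $k\in\{2,3\}$. Only $k=3$ is new, but the proof covers both values.
As in \cite{DPR15}, we replace colorings by partitions that have few parts at
any point, and we arrange parts of bounded size in consecutive blocks. The new
issue is that for $k=3$ a monochromatic component may be an arbitrarily long
path.

Let $G$ have vertices $1,\ldots,n$, represented by intervals $I_v=[\ell_v,r_v]$
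with $\ell_v$ and $r_v$ strictly increasing in $v$. The \emph{hull} of a
nonempty set $S$ of vertices is the interval $[\ell_{\min S},r_{\max S}]$. If
$S$ induces a connected graph, its hull is the union of its intervals. A set is
\emph{thin} if it contains no clique of size $k$. A thin set induces a graph of
maximum degree at most $k-1$. This is clear for $k=2$, and for $k=3$ it holds
because $G$ has no induced $K_{1,3}$.

\begin{definition}
A partition of the vertices is \emph{good} if every part is thin or has size
$k$, and every point of the line lies in the hulls of at most $q$ parts. A part
is \emph{irregular} if its size is not $k$.
\end{definition}

\begin{lemma}\label{lem:good}
$G$ has a valid coloring if and only if it has a good partition.
\end{lemma}

\begin{proof}
Given a valid coloring, take its monochromatic components. A component that
contains a clique of size $k$ is equal to this clique, and components of the
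same color have disjoint hulls. So the partition is good. Conversely, the parts
of a good partition can be divided into $q$ classes in which the hulls are
pairwise disjoint. Using one color for each class gives a valid coloring.
\end{proof}

The following exchange argument is the heart of the algorithm.

\begin{lemma}\label{lem:eight}
In a good partition with as few irregular parts as possible, every point lies in
the hulls of at most eight irregular parts.
\end{lemma}

\begin{proof}
Suppose that the hulls of nine irregular parts share a point $x$. These parts
are thin. Let $Z$ be their union. Let $s_1<\cdots<s_9$ be their first vertices
and $e_1<\cdots<e_9$ their last vertices, the two lists being sorted separately.
Then $s_i\le e_i$ for all $i$. For a point $y$, let $p(y)$ be the number of the
nine hulls that contain $y$. By considering $y\le x$ and $y\ge x$ separately, we
see that
\begin{equation}\label{eq:ply}
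p(y)\ge i\qquad\text{whenever }\ell_{s_i}\le y\le r_{e_{10-i}} .
\end{equation}

We repartition $Z$ into \emph{runs}, that is, sets of vertices that are
consecutive in $Z$. The first run is $Z^-=\{z\in Z:z<s_2\}$ and the last is
$Z^+=\{z\in Z:z>e_8\}$. Each of these is contained in one old part, so it is
thin. Let $Z^0$ be the rest of $Z$. At least three vertices of $Z^0$ lie in
$[s_4,s_6]$, so we can choose one of them, $z^*$, that is preceded in $Z^0$ by a
multiple of $k$ vertices. Cut $Z^0$ into runs of size $k$, with one exception:
if $k$ does not divide $|Z^0|$, then the run starting at $z^*$ has size
$|Z^0|\bmod k$. All runs are thin or have size $k$, and at most three are
irregular. To reach a contradiction it suffices to show that every point $y$
lies in the hulls of at most $p=p(y)$ runs.

If $y<\ell_{s_2}$, then only the hull of $Z^-$ can contain $y$, and this hull
lies inside an old one. The case $y>r_{e_8}$ is symmetric. In all other cases
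$p\ge 2$ by \eqref{eq:ply}. Suppose that $y$ lies in the hulls of $p+1$ runs,
which we may take to be consecutive runs $R_0,\ldots,R_p$. Then $y$ lies in the
interval of every vertex of $Z$ from $\max R_0$ to $\min R_p$. These vertices
come from at most $p$ old parts, each of which contributes at most $k-1$. Hence
\[
2+|R_1|+\cdots+|R_{p-1}|\le (k-1)p .
\]
If $R_1,\ldots,R_{p-1}$ all have size $k$, this gives $p\le k-2\le 1$, a
contradiction. Otherwise one of them is the exceptional run. The left side is
then at least $3+k(p-2)$, which gives $p\le 2k-3\le 3$. But in this case
$y\in I_{z^*}$ and $s_4\le z^*\le e_6$, so $p\ge 4$ by \eqref{eq:ply}. This is
again a contradiction.
\end{proof}

\begin{theorem}\label{thm:alg}
For $\D\le 2$, \DC\ is solvable in polynomial time on proper interval graphs,
with $\C$ part of the input.
\end{theorem}

\begin{proof}
Let $K_v$ be the clique of vertices whose intervals contain $\ell_v$. Given
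pairwise disjoint sets $X_1,\ldots,X_8$, let $Y$ be the set of all other
vertices, and put $y_v=|Y\cap\{1,\ldots,v\}|$ and $y'_v=y_v-|Y\cap K_v|$. Thus
$y'_v$ counts the vertices of $Y$ whose intervals end before $\ell_v$.

\begin{claim}
$G$ has a good partition if and only if there are pairwise disjoint thin sets
$X_1,\ldots,X_8$ such that, for every vertex $v$,
\begin{equation}\label{eq:dp}
|\{i: X_i\cap K_v\ne\emptyset\}|+\lceil y_v/k\rceil-\lfloor y'_v/k\rfloor\le q.
\end{equation}
\end{claim}

\begin{proof}
Take a good partition as in Lemma \ref{lem:eight}. Divide its irregular parts
into eight classes in which the hulls are pairwise disjoint, and let $X_i$ be
the union of the $i$-th class. Then $X_i$ is thin. The first term of
\eqref{eq:dp} is at most the number of irregular parts whose hulls contain
$\ell_v$. Among the parts of size $k$, at least $\lceil y_v/k\rceil$ have hulls
that start at or before $\ell_v$, and at most $\lfloor y'_v/k\rfloor$ have hulls
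that end before $\ell_v$. This gives \eqref{eq:dp}.

Conversely, take as parts the components of the graphs induced by the $X_i$, and
cut $Y$ from left to right into sets of size $k$, the last of which may be
smaller. The number of hulls containing $\ell_v$ is at most the left side of
\eqref{eq:dp}. The number of hulls through a point is largest at some $\ell_v$,
so this partition is good.
\end{proof}

We search for $X_1,\ldots,X_8$ by dynamic programming, assigning the vertices in
order to one of $X_1,\ldots,X_8,Y$. The state after vertex $v$ consists of the
eight sets $X_i\cap K_v$ and the residue of $y_v$ modulo $k$. Every clique is
contained in some $K_v$, so $X_i$ is thin exactly when $|X_i\cap K_v|\le k-1$
for all $v$. Both this condition and \eqref{eq:dp} can be checked from the
state, and we discard states that violate them. Since
$K_{v+1}\subseteq K_v\cup\{v+1\}$, the next state is determined by the current
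one and the choice made for $v+1$. There are $O(n^{16})$ states for each $v$, so
all reachable states can be computed in polynomial time. By the claim and Lemma
\ref{lem:good}, $G$ has a valid coloring if and only if some state is reachable
after vertex $n$.
\end{proof}

\section{Conclusions}

We have determined the complexity of \DC\ on proper interval graphs, both in
general and for every fixed value of $\C$ or of $\D$. On this class, bounding
the degree of the monochromatic components turns out to be much harder than
bounding their size. Our hardness results extend to all interval graphs. The
algorithm for $\D\le 2$ depends on the intervals being proper, and we make no
claim about general interval graphs in that range.

Some quantitative questions remain. We did not try to optimize the constant in
Lemma \ref{lem:eight}, and it would be interesting to know whether the case
$\D=2$ can be solved in near-linear time, as the case $\D=1$ can. Our reductions
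increase the size of the instance by a polynomial factor, so the best possible
running time under the Exponential Time Hypothesis is still to be found.
Finally, both reductions use many rows. Is the problem in P on proper interval
graphs that can be covered by a fixed number of cliques?

\begin{thebibliography}{99}

\bibitem[Andrews and Jacobson(1985)]{AJ85}
J.~A. Andrews and M.~S. Jacobson.
On a generalization of chromatic number.
\emph{Congressus Numerantium}, 47:33--48, 1985.

\bibitem[Belmonte et~al.(2020)]{BLM20}
R.~Belmonte, M.~Lampis, and V.~Mitsou.
Parameterized (approximate) defective coloring.
\emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020. arXiv:1801.03879.

\bibitem[Belmonte et~al.(2022)]{BLM22}
R.~Belmonte, M.~Lampis, and V.~Mitsou.
Defective coloring on classes of perfect graphs.
\emph{Discrete Mathematics and Theoretical Computer Science}, 24(1), 2022.
arXiv:1702.08903.

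\bibitem[Byrka et~al.(2010)]{BKS10}
J.~Byrka, A.~Karrenbauer, and L.~Sanit\`a.
The interval constrained 3-coloring problem.
In \emph{LATIN 2010: Theoretical Informatics}. Springer, 2010.

\bibitem[Cowen et~al.(1986)]{CCW86}
L.~J. Cowen, R.~H. Cowen, and D.~R. Woodall.
Defective colorings of graphs in surfaces: partitions into subgraphs of bounded
valency.
\emph{Journal of Graph Theory}, 10(2):187--195, 1986.

\bibitem[Diwan et~al.(2015)]{DPR15}
A.~Diwan, S.~Pal, and A.~Ranade.
Fragmented coloring of proper interval and split graphs.
\emph{Discrete Applied Mathematics}, 193:110--118, 2015.
Preprint: Component coloring of proper interval graphs and split graphs,
arXiv:1201.3273.

\bibitem[Garey and Johnson(1979)]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem[Garey et~al.(1980)]{GJMP80}
M.~R. Garey, D.~S. Johnson, G.~L. Miller, and C.~H. Papadimitriou.
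The complexity of coloring circular arcs and chords.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 1(2):216--227, 1980.

\bibitem[Havet et~al.(2009)]{HKS09}
F.~Havet, R.~J. Kang, and J.-S. Sereni.
Improper coloring of unit disk graphs.
\emph{Networks}, 54(3):150--164, 2009.

\bibitem[Lampis and Vasilakis(2023)]{LV23}
M.~Lampis and M.~Vasilakis.
Structural parameterizations for two bounded degree problems revisited.
arXiv:2304.14724, 2023.

\bibitem[Looges and Olariu(1993)]{LO93}
P.~J. Looges and S.~Olariu.
Optimal greedy algorithms for indifference graphs.
\emph{Computers and Mathematics with Applications}, 25(7):15--25, 1993.

\bibitem[Marx(2004)]{Marx04}
D.~Marx.
Eulerian disjoint paths problem in grid graphs is NP-complete.
\emph{Discrete Applied Mathematics}, 143:336--341, 2004.

\bibitem[Marx(2006)]{Marx06}
D.~Marx.
Precoloring extension on unit interval graphs.
\emph{Discrete Applied Mathematics}, 154(6):995--1002, 2006.

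\bibitem[Roberts(1969)]{Rob69}
F.~S. Roberts.
Indifference graphs.
In \emph{Proof Techniques in Graph Theory}, pages 139--146. Academic Press, 1969.

\bibitem[Wood(2018)]{Wood18}
D.~R. Wood.
Defective and clustered graph colouring.
\emph{The Electronic Journal of Combinatorics}, Dynamic Survey DS23, 2018.

\end{thebibliography}

\end{document}
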